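\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\biboptions{sort&compress}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newproof{pf}{Proof}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{Linear-time $(2+\eps)$-approximations for\\minimum dominating sets in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unit disk graph joins two of $n$ points in the plane whenever their distance is at most $1$. The best linear-time approximation factors known for its minimum dominating set are $44/9$, when only the graph is given, and $4+\eps$, when the points are given. We lower both factors to $2+\eps$, for every fixed $\eps>0$. A first algorithm reads the adjacency lists and runs in $O(n+m)$ time, where $m$ is the number of edges. A second algorithm reads the coordinates and runs in $O(n)$ time once the points are distributed into grid cells. Both are deterministic. For geometric input the constant $2$ is optimal: every smaller factor requires $\Omega(n\log n)$ time in the algebraic computation tree model, even if the grid is provided. The analysis rests on a rounding lemma: if a random $k$-tuple of congruent disks covers each point of a finite set with high enough probability, then $2k$ of the disks involved cover the whole set.
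\end{abstract}

\begin{keyword}
approximation algorithms; dominating set; unit disk graph; Helly-type theorem.
\end{keyword}

\end{frontmatter}

\section{Introduction}

A graph $G=(V,E)$ with $n$ vertices and $m$ edges is a \emph{unit disk graph} if its vertices can be placed in the plane so that the adjacent pairs are exactly those at distance at most $1$. A vertex \emph{dominates} itself and its neighbors, and a \emph{dominating set} is a set of vertices that together dominate $V$. We write $\gamma$ for the minimum size of such a set.

Computing $\gamma$ is \textbf{NP}-hard in unit disk graphs~\cite{udg}, and approximation algorithms have been studied for two kinds of input. A \emph{graph-based} algorithm is given adjacency lists, while a \emph{geometric} algorithm is given coordinates and runs on a Real RAM. The distinction matters because recovering coordinates from the graph is itself \textbf{NP}-hard~\cite{breu}. Linear time means $O(n+m)$ in the first case and $O(n)$ in the second.

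Geometric algorithms usually begin by \emph{bucketing} the input, that is, by listing the points in each non-empty cell of the unit grid and linking each such cell to the non-empty cells nearby. Bucketing takes $O(n)$ time with the floor function and constant-time hashing, and $O(n\log n)$ time without them (see~\cite{sub5,coresets}).

\paragraph*{Previous algorithms}
Marathe et al.~\cite{heuristics} observed that every maximal independent set has at most $5\gamma$ vertices. Da Fonseca, de Figueiredo, Pereira de S\'a and Machado~\cite{sub5} applied local improvements to such a set and reached the factor $44/9$, in $O(n+m)$ time from the graph and in $O(n\log n)$ time from the points. They also reached $43/9$ in $O(n^2m)$ time. Later, da Fonseca, Pereira de S\'a and de Figueiredo~\cite{coresets} gave a geometric $(4+\eps)$-approximation that takes $O(n)$ time after bucketing. It splits the input into pieces of constant diameter and searches each piece for a solution among a constant number of extreme points. To our knowledge, $44/9$ and $4+\eps$ are still the best factors for linear or near-linear time in the respective models.

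Smaller factors have required polynomials of high degree. Carmi et al.~\cite{carmi} obtain the factors $4$ and $3$ in $O(n^6\log n)$ and $O(n^{11}\log n)$ time. Approximation schemes exist for both kinds of input~\cite{hunt,nieberg}, and the geometric one can be made to run in $n^{O(1/\eps)}$ time (see~\cite{shifting}). No scheme runs in $f(\eps)n^{O(1)}$ time unless $\textbf{FPT}=\textbf{W[1]}$~\cite{marx}. It is therefore natural to ask for the best factor that linear time allows.

\paragraph*{Our contribution}
In Section~\ref{s:algorithm} we give two deterministic $(2+\eps)$-approximation algorithms. The graph-based one runs in $O(n+m)$ time (Theorem~\ref{t:graph}), and the geometric one runs in $O(n)$ time after bucketing (Theorem~\ref{t:geo}). In Section~\ref{s:lower} we show that every factor below $2$ costs $\Omega(n\log n)$ time after bucketing (Theorem~\ref{t:lower}). Hence $2$ is the exact threshold for geometric linear time in the algebraic model.

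Like~\cite{coresets}, we reduce the problem to pieces whose optimum $k$ is bounded. In such a piece it is easy to find $k$ vertices that dominate all but a small fraction of any weighted vertex set. Reweighting turns this into a probability distribution on $k$-tuples that rarely misses any given vertex. Our main lemma (Lemma~\ref{l:main}) rounds the distribution to a dominating set of size $2k$. Its proof uses Ramsey's theorem and the geometric facts collected in Section~\ref{s:forbidden}, which rule out certain configurations of moving disks. The lemma also yields a sharp Helly-type theorem (Theorem~\ref{t:helly}).

Several ingredients come from earlier work. The decomposition into pieces is a form of the ball growing of Nieberg, Hurink and Kern~\cite{nieberg}. Reweighting is due to Clarkson~\cite{clarkson} and was applied to set cover by Br\"onnimann and Goodrich~\cite{bg}. Near-covers by $k$ sets in bounded VC-dimension were studied by Badanidiyuru, Kleinberg and Lee~\cite{bkl}. Our geometric recursion is modeled on Clarkson's linear programming algorithm and its derandomization~\cite{clarkson,cm}. The counting arguments in Lemma~\ref{l:main} are close to Matou\v{s}ek's fractional Helly theorem~\cite{frachelly}, which would lead to $3k$ in place of $2k$.

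Throughout, $\eps$ is fixed. The hidden constants involve Ramsey numbers and are far too large for practical use. Unlike those of~\cite{sub5}, our dominating sets need not be independent.

\section{Forbidden configurations}\label{s:forbidden}

From now on, a \emph{disk} is a closed disk of radius $1$, so that a vertex dominates exactly the points of the disk centered at it. We first recall three known results. The first describes the vertical decomposition of an arrangement of circles.

\begin{lem}[see~\cite{sa}]\label{l:cells}
Given $s$ disks, the plane can be partitioned into $O(s^2)$ cells such that every cell is contained in or disjoint from each disk. Each cell is defined by $O(1)$ polynomial inequalities of degree $O(1)$.
\end{lem}

Since $p$ lies in the disk centered at $a$ if and only if $a$ lies in the disk centered at $p$, it follows that disks cut only $O(s^2)$ different subsets out of $s$ points.

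Fix a constant $d$, and call a set \emph{simple} if it is a Boolean combination of at most $d$ polynomial inequalities of degree at most $d$ in at most $d$ variables. A \emph{$\delta$-sample} of a probability distribution $\mu$ is a multiset of points of its support whose uniform distribution differs from $\mu$ by at most $\delta$ on every simple set.

\begin{lem}[Matou\v{s}ek~\cite{approx}; see also~\cite{cm}]\label{l:sample}
For $0<\delta\le 1/2$, a distribution on $s$ points has a $\delta$-sample of size $O(\delta^{-3})$, which can be computed deterministically in $s\,\delta^{-O(1)}$ time.
\end{lem}

The lemma is usually stated for uniform distributions. The general case follows by rounding the probabilities and repeating points. We always take $d$ large enough, in terms of a parameter $k$, for the following sets to be simple: the cells of Lemma~\ref{l:cells}, the complement of a union of $k$ disks, and the set of $k$-tuples of centers whose disks avoid a given point.

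The next lemma is Haussler's packing bound for VC-dimension $3$.

\begin{lem}[Haussler~\cite{haussler}]\label{l:packing}
Consider a finite weighted point set of total weight $1$. If the symmetric difference of any two disks of a family contains weight more than $\delta$, then the family has $O(\delta^{-3})$ members.
\end{lem}

A \emph{track} is a sequence of points $a_1,\dots,a_N$, together with a Cartesian coordinate system, such that each $a_t=(u_t,v_t)$ is within distance $1/100$ of the origin and
\[
u_s<u_t \quad\text{and}\quad |v_t-v_s|\le (u_t-u_s)/100 \qquad\text{for } s<t.
\]
We call the indices \emph{times} and write $D_t$ for the disk centered at $a_t$. The track is \emph{concave} if its points lie on the graph of a concave function. The \emph{pattern} of a point on an increasing list of times is the binary word that records which of the corresponding disks contain it.

A point $p=(x(p),y(p))$ with $|x(p)|\le 1/10$ is \emph{upper} if $y(p)\ge 1/2$ and \emph{lower} if $y(p)\le -1/2$. These two regions are the \emph{sides} of the track. An upper point belongs to $D_t$ if and only if $y(p)\le g_t(x(p))$, where
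\[
g_t(x)=v_t+\sqrt{1-(x-u_t)^2}.
\]
The difference between the upper arcs of any two disks is a monotone function, because they are translates of one concave function. In particular, $g_t-g_s$ is strictly increasing for $s<t$.

\begin{lem}\label{l:basic}
Every track has the following properties.
\begin{enumerate}[(a)]
\item A point with pattern $010$ is upper or lower.
\item If upper points $p$ and $q$ have patterns $10$ and $01$ on the same two times, then $x(p)<x(q)$.
\item Let $e,p,e'$ be upper points with $x(e)<x(p)<x(e')$, and suppose some $D_t$ contains $p$ but neither $e$ nor $e'$. If a disk contains $e$ and $e'$ but not $p$, then $p$ is strictly below the lower arc of that disk.
\end{enumerate}
\end{lem}
\begin{pf}
(a) Let $p$ have pattern $010$ on $r<s<t$. Its distance from the origin is between $0.99$ and $1.01$. Let $z$ be the midpoint of $a_ra_s$. Since $p$ is closer to $a_s$ than to $a_r$, we have $\langle p-z,a_s-a_r\rangle>0$, and so $x(p)-x(z)>-|y(p)-y(z)|/100$. This gives $x(p)>-0.03$. The pair $s,t$ similarly gives $x(p)<0.03$. Hence $|y(p)|>1/2$.

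(b) For the two times $s<t$, the increasing function $g_t-g_s$ is negative at $x(p)$ and positive at $x(q)$.

(c) Otherwise $p$ is strictly above the upper arc $g$ of the disk. Then the monotone function $g-g_t$ is positive at $x(e)$, negative at $x(p)$ and positive at $x(e')$, which is impossible.\qed
\end{pf}

\begin{lem}\label{l:triangle}
Let $p,e,e',q$ be points on the same side of a track, with respective patterns $010$, $100$, $001$, $111$ on times $r<s<t$. Then every disk that contains $e$, $e'$ and $q$ also contains $p$.
\end{lem}
\begin{pf}
By reflection, we may assume the points are upper. Lemma~\ref{l:basic}(b) gives $x(e)<x(p)<x(e')$. So the vertical line through $p$ meets one of the segments $eq\subseteq D_r$ and $qe'\subseteq D_t$, at a point $z$. As $p$ is above the upper arcs of $D_r$ and $D_t$, the point $z$ is below $p$. A disk containing $e,e',q$ contains $z$, so $p$ is not below its lower arc. Lemma~\ref{l:basic}(c), applied with $D_s$, shows that the disk contains $p$.\qed
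\end{pf}

A \emph{relay} on a track consists of disks $E_r,F_r$, for $1\le r\le N$, and points $p_{st}$, for $1\le s\le t\le N$, such that
\[
p_{st}\in
\begin{cases}
E_r\setminus D_r & \text{if } r<s,\\
D_r\setminus (E_r\cup F_r) & \text{if } s\le r\le t,\\
F_r\setminus D_r & \text{if } r>t.
\end{cases}
\]
Thus each point is handed from $E$ to $D$ and then from $D$ to $F$. A relay restricts to a relay on any subsequence of the times. The following lemma is what allows us to use two disks per track instead of three.

\begin{lem}\label{l:relay}
There is an absolute constant $N_0$ such that no concave track of length at least $N_0$ has a relay consisting of upper points.
\end{lem}
\begin{pf}
Suppose such a relay exists. By concavity, each $a_t$ lies on a line of slope at most $1/100$ in absolute value that has no point of the track above it. Move this line up by a perpendicular distance of $1$. The resulting line $\ell_t$, which we regard as a function of $x$, is tangent to $D_t$, and all disks of the track lie below it. Let $w_t$ be the abscissa of the point of tangency, so $|w_t|\le 0.02$.

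For $s<t$, the increasing function $g_t-g_s$ is non-positive at $w_s$ and non-negative at $w_t$. Therefore $w_s\le w_t$, and an upper point $p$ satisfies
\begin{equation}\label{eq:where}
x(p)>w_s \text{ if } p\in D_t\setminus D_s,
\qquad
x(p)<w_t \text{ if } p\in D_s\setminus D_t.
\end{equation}

We next pass to a rapidly growing subsequence, a standard device (see~\cite{bm}). Color each triple $r<s<t$ according to whether $w_t-w_s\ge w_s-w_r$. If $N_0$ is large, Ramsey's theorem provides $29$ times whose triples all have the same color. We may assume the inequality holds for them, since otherwise we reverse time, reflect in the $y$-axis and exchange $E$ with $F$. Keep every other one of these times, renumber them $0,\dots,14$, and measure abscissas from $w_0$. Then $w_j\ge0$ and $w_{j+1}\ge 4w_j$ for all $j$.

Put $e_j=p_{jj}$, $q=p_{4,10}$ and $\xi=x(q)$. By~(\ref{eq:where}), we have $w_3<\xi<w_{11}$, and $w_{j-1}<x(e_j)<w_{j+1}$ for $1\le j\le 13$. Define a disk $Z$ and two points $e,e'$ by
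\[
(Z,e,e')=
\begin{cases}
(F_{10},e_1,e_9) & \text{if } \xi<w_7,\\
(E_4,e_5,e_{13}) & \text{if } \xi\ge w_7.
\end{cases}
\]
In both cases $x(e)<\xi/4$ and $x(e')>4\xi$, and $Z$ contains $e$ and $e'$ but not $q$. The disk $D_4$ contains $q$ but neither $e$ nor $e'$. By Lemma~\ref{l:basic}(c), we have $y(q)<h(\xi)$, where $h$ is the lower arc of $Z$.

The points $e$ and $e'$ lie in disks of the track, so they are not above $\ell_3$. Hence $h\le\ell_3$ at $x(e)$ and at $x(e')$. Since $h''\ge1$, we get
\[
y(q)<h(\xi)\le \ell_3(\xi)-\tfrac12\,(\xi-x(e))(x(e')-\xi)<\ell_3(\xi)-\tfrac98\,\xi^2 .
\]
On the other hand, $q\notin D_3$, and $g_3''\ge-2$ between $w_3$ and $\xi$. Therefore
\[
y(q)>g_3(\xi)\ge \ell_3(\xi)-(\xi-w_3)^2\ge\ell_3(\xi)-\xi^2,
\]
a contradiction.\qed
\end{pf}

The last lemma of this section is combinatorial. Let $[k]=\{1,\dots,k\}$.

\begin{lem}\label{l:orders}
Let $X\subseteq[k]$, and let $b,c\colon X\to[k]$ have no fixed points. There are two linear orders $\prec_1,\prec_2$ on $[k]$ such that every $i\in X$ satisfies $b(i)\prec_1 i$ or $i\prec_2 c(i)$.
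\end{lem}
\begin{pf}
List the cycles of $b$ and the cycles of $c$. Each has at least two elements, and each element lies in at most two of them. By Hall's theorem they have distinct representatives. Let $Y$ be the set of representatives of the cycles of $b$. Every cycle of $b$ meets $Y$, so the arcs $b(i)\to i$ with $i\in X\setminus Y$ form an acyclic digraph. Every cycle of $c$ has its representative outside $Y$, so the arcs $i\to c(i)$ with $i\in Y$ also form an acyclic digraph. Take topological orders of these two digraphs.\qed
\end{pf}

\section{Linear-time $(2+\eps)$-approximation}\label{s:algorithm}

Both algorithms rely on Lemma~\ref{l:main}, which gives the factor $2$, and on Lemma~\ref{l:pieces}, which costs the additional $\eps$. Sections~\ref{s:graph} and~\ref{s:geo} then treat the two kinds of input.

A set or tuple of points, called \emph{centers}, \emph{covers} a point $p$ if the disk around one of them contains $p$. Otherwise it \emph{misses} $p$.

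\begin{lem}\label{l:main}
For every $k\ge1$ there is $\theta=\theta(k)\in(0,1/2)$ with the following property. Let $P$ be a finite point set, and let $\mu$ be a finitely supported distribution on $k$-tuples of centers that misses each point of $P$ with probability at most $\theta$. Then $P$ is covered by at most $2k$ of the centers occurring in the support of $\mu$.
\end{lem}
\begin{pf}
We may assume $P\neq\emptyset$. We extract a long and highly regular sequence of tuples, and then choose two centers from each of the $k$ positions, which we call \emph{slots}. Constants in this proof may depend on $k$.

\smallskip
(i) \textbf{A sequence with few misses.}
Let $N$ be large in terms of $k$. Take a $\theta$-sample of $\mu$. It consists of $O(\theta^{-3})$ tuples, and each point of $P$ is missed by a fraction at most $2\theta$ of them. By Lemma~\ref{l:cells}, the points of $P$ fall into $O(\theta^{-6})$ classes according to which of these tuples miss them. Draw $N$ tuples from the sample, independently and uniformly. The probability that some class is missed seven or more times is $O(\theta^{-6}N^7(2\theta)^7)$, which is below $1$ if $\theta$ is small. So there is a sequence $S_1,\dots,S_N$ such that
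\begin{equation}\label{eq:six}
\text{every point of $P$ is missed by at most six tuples.}
\end{equation}
This property passes to subsequences. Below we repeatedly take a subsequence and rename its length $N$. The final length can be made as large as we wish by starting with a large enough $N$, depending only on $k$.

\smallskip
(ii) \textbf{Making the sequence regular.}
Replace every center that covers no point of $P$ by a center of the sequence that covers some point. By~(\ref{eq:six}), the first seven tuples cover $P$, so every center is now within distance $2$ of one of $7k$ points. By the pigeonhole principle, we may assume that each slot stays in a square of diameter $1/100$.

Divide the circle of directions into $1000$ equal arcs. Color each pair of times by recording, for each slot, either that its two centers coincide or the arc containing the direction from the earlier center to the later one. Color each triple of times by the orientations of the corresponding triples of centers. By Ramsey's theorem, we may assume both colorings are constant. Then each slot is either constant or a concave track in a suitable coordinate system of its own, which we now fix.

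Let $\chi_t(p)\subseteq[k]$ be the set of slots whose center at time $t$ covers $p$. The \emph{type} of $p$ on times $t_1<\dots<t_j$ consists of the list $\chi_{t_1}(p),\dots,\chi_{t_j}(p)$ and, for each non-constant slot, of whether $p$ is upper, lower or neither. Color each set of $j$ times by the set of types that points of $P$ have on it. The number of colors depends only on $j$ and $k$. By Ramsey's theorem for $j=3,6,8$, we may assume \emph{homogeneity}: a type that some point of $P$ has on some $j$ times is had by some point of $P$ on any other $j$ times.

\smallskip
(iii) \textbf{Each point changes in at most two places.}
First,
\begin{equation}\label{eq:alt}
\text{no point of $P$ has pattern $0101$ or $1010$ in any slot.}
\end{equation}
Such a point would have both patterns $010$ and $101$, and it would lie on a side of that slot by Lemma~\ref{l:basic}(a). Homogeneity would give points $p,q$ on that side with patterns $010$ and $101$ on the same three times. Lemma~\ref{l:basic}(b), or its mirror image for lower points, would then give both $x(q)<x(p)$ and $x(p)<x(q)$.

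Call $t$ a \emph{change} of $p$ if $\chi_t(p)\ne\chi_{t+1}(p)$. By~(\ref{eq:alt}), a point of $P$ has at most $2k$ changes. Moreover,
\begin{equation}\label{eq:two}
\text{no point of $P$ has three pairwise non-consecutive changes.}
\end{equation}
Otherwise, by homogeneity for $j=6$, any three odd times below $N$ would be changes of a common point. There are $\Omega(N^3)$ such triples. But Lemma~\ref{l:cells} allows only $O(N^2)$ different lists $\chi_1(p),\dots,\chi_N(p)$, and each accounts for at most $(2k)^3$ triples. This is a contradiction for large $N$.

\smallskip
(iv) \textbf{Active and critical sides.}
Call a side of a non-constant slot $i$ \emph{active} if some point of $P$ on that side has pattern $00111100$ in slot $i$ on some eight times. For each active side, fix the type of one such point on those times, and let $B,M,C$ be the first, fourth and last sets in its list. Note that $i\in M\setminus(B\cup C)$.

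For $12\le s\le t\le N-12$, homogeneity provides a point $p_{st}\in P$, on the same side, that has this type on the times
\[
s-4,\ s-3,\ s-2,\ s-1,\ t+1,\ t+2,\ t+3,\ t+4 .
\]
Both $s-3$ and $t+2$ are changes of $p_{st}$. By~(\ref{eq:two}), every other change is within $1$ of one of them. So $\chi_r(p_{st})$ equals $B$ for $r\le s-4$, equals $M$ for $s-1\le r\le t+1$, and equals $C$ for $r\ge t+4$. By~(\ref{eq:six}), the sets $B$ and $C$ are non-empty.

Keep only the multiples of $4$ between $12$ and $N-12$, and renumber the times. Each active side now has points $p_{st}$, for all $s\le t$, with
\begin{equation}\label{eq:array}
\chi_r(p_{st})=
\begin{cases}
B & \text{if } r<s,\\
M & \text{if } s\le r\le t,\\
C & \text{if } r>t.
\end{cases}
\end{equation}
We may assume that at least $\max\{N_0,5k+9\}$ times remain.

Call an active side \emph{critical} if $M\cap(B\cup C)=\emptyset$. In that case, the disks of any slot of $B$ and of any slot of $C$ form a relay with the points $p_{st}$. By Lemma~\ref{l:relay}, an upper side is never critical, so each slot has at most one critical side. If slot $i$ has one, choose $b(i)\in B$ and $c(i)\in C$ for that side. Both differ from $i$. Let $\prec_1,\prec_2$ be the orders given by Lemma~\ref{l:orders}.

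\smallskip
(v) \textbf{Choosing the centers.}
Call the times $2,\dots,k+1$ \emph{early}, the times $k+2,\dots,4k+8$ \emph{central}, and the times $4k+9,\dots,5k+8$ \emph{late}. Give the slots distinct early times $\lambda_i$, increasing along $\prec_1$, and distinct late times $\rho_i$, increasing along $\prec_2$. From each slot $i$, choose its centers at times $\lambda_i$ and $\rho_i$. We claim that these centers cover $P$.

Suppose they miss $p\in P$. There are $3k+7$ central times, so by~(\ref{eq:six}) some slot $i$ covers $p$ at four of them. Let $z$ be one of the four. In slot $i$, the point $p$ has pattern $010$ on $\lambda_i,z,\rho_i$. Thus the slot is not constant and $p$ lies on one of its sides. By~(\ref{eq:alt}), slot $i$ does not cover $p$ at time $1$ or at time $5k+9$. So $p$ has pattern $00111100$, and its side is active. Using the sets $B,M,C$ and the points $p_{st}$ of this side, put
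\[
e=p_{\lambda_i,\,k+1},\qquad e'=p_{4k+9,\,\rho_i},\qquad q=p_{\lambda_i,\,\rho_i}.
\]
In slot $i$, these points have patterns $100$, $001$ and $111$ on $\lambda_i,z,\rho_i$. By Lemma~\ref{l:triangle}, it suffices to find one chosen center that covers all three.

By~(\ref{eq:array}), for each of the three points, $\chi_r$ is $B$ or $M$ at early times, and is $B$ for $r<\lambda_i$. Likewise, $\chi_r$ is $M$ or $C$ at late times, and is $C$ for $r>\rho_i$. There are three cases.
\begin{itemize}
\item If some slot $j$ lies in $B\cap M$, take its center at time $\lambda_j$.
\item If some slot $j$ lies in $M\cap C$, take its center at time $\rho_j$.
\item Otherwise the side is critical, so $\lambda_{b(i)}<\lambda_i$ or $\rho_{c(i)}>\rho_i$. Take the early center of $b(i)$ in the first case, and the late center of $c(i)$ in the second.
\end{itemize}
In every case a chosen center covers $e$, $e'$ and $q$, and therefore $p$. This contradiction completes the proof.\qed
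\end{pf}

A \emph{piece} of $G$ is a pair $(P,A)$ with $P\subseteq A\subseteq V$ such that $A$ contains all neighbors of the vertices of $P$. Let $\gamma(P)$ be the least number of vertices of $A$ that dominate $P$.

\begin{lem}\label{l:pieces}
For fixed $\eps>0$, one can compute a set $D_0\subseteq V$ and pieces $(P_j,A_j)$ with the following properties.
\begin{enumerate}[(a)]
\item $|D_0|\le\eps\gamma$, and $D_0$ dominates every vertex outside $\bigcup_jP_j$.
\item The sets $A_j$ are pairwise disjoint, and hence $\sum_j\gamma(P_j)\le\gamma$.
\item Each $\gamma(P_j)$, and the Euclidean diameter of each $A_j$, is $O(1)$.
\end{enumerate}
This takes $O(n+m)$ time from adjacency lists, and $O(n)$ time from bucketed points.
\end{lem}
\begin{pf}
Compute a maximal independent set $I$ greedily, and assign to each vertex a \emph{leader} in $I$ that dominates it. Recall that $|I|\le5\gamma$~\cite{heuristics}. We build a graph $H$ on $I$ in which the leaders of adjacent vertices of $G$ are equal or adjacent, and in which adjacent leaders are within Euclidean distance $3$. Given adjacency lists, we join the leaders of the two ends of each edge. Given points, we join all leaders within distance $3$. Each grid cell holds $O(1)$ leaders, so $I$ and $H$ can be found within the stated times.

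Leaders are more than $1$ apart. By comparing areas, a ball of radius $r$ in $H$ has at most $(6r+1)^2$ vertices. Start with $D_0=\emptyset$ and all leaders unmarked, and repeat the following steps while some leader $v$ is unmarked.
\begin{enumerate}[(1)]
\item Let $U_r$ be the set of unmarked leaders within distance $r$ of $v$ in $H$. Find the least even $r\ge0$ with $|U_{r+2}|\le(1+\eps/5)|U_r|$.
\item Output a piece $(P,A)$. Here $P$ consists of the vertices whose leader is in $U_r$, and $A$ of those whose leader is within distance $1$ of $U_r$ in $H$.
\item Add $U_{r+2}\setminus U_r$ to $D_0$, and mark all of $U_{r+2}$.
\end{enumerate}
The minimality of $r$ gives $(1+\eps/5)^{r/2}\le|U_r|\le(6r+1)^2$, so $r=O(1)$. As $U_r$ dominates $P$, this proves (c). The sets $U_r$ of different iterations are at distance at least $3$ in $H$, which proves (b). It also gives $|D_0|\le(\eps/5)|I|\le\eps\gamma$. Every leader ends up in some $U_r$ or in $D_0$, and (a) follows. Each iteration takes $O(|A|)$ time.\qed
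\end{pf}

It remains to dominate each piece with at most $2\gamma(P)$ vertices, since together with $D_0$ this gives a dominating set of size at most $(2+\eps)\gamma$. For a given $k$, we describe procedures that either fail or dominate $P$ with at most $2k$ vertices, and that do not fail when $k=\gamma(P)$. We try $k=1,2,\dots$ until the first success. Thus $k$ and $\theta=\theta(k)$ are constants from now on.

\subsection{Graph-based algorithm}\label{s:graph}

Let $(P,A)$ be a piece and $s=|A|$. Since $A$ has bounded diameter, it is a union of $O(1)$ cliques. So $s^2$ is at most a constant times the number of vertices and edges inside $A$. We can therefore afford $O(s^2)$ time per piece, and in particular its adjacency matrix.

For $a\in A$, let $P_a$ be the set of vertices of $P$ that $a$ dominates. Put $\beta=\theta/4$ and $T=\lceil(2/\theta)\log_2(s+1)\rceil$. The procedure keeps a weight $w(p)$ for each $p\in P$, initially $1$.

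\begin{enumerate}[(1)]
\item Greedily find a maximal set $Q\subseteq A$ in which any two vertices $a,a'$ satisfy $w(P_a\triangle P_{a'})>\beta w(P)/k$.
\item Search $Q^k$ for a tuple that misses weight at most $\beta w(P)$, and fail if there is none. Record the tuple and double the weights of the vertices it misses.
\item Repeat steps (1) and (2) until $T$ tuples are recorded.
\item Among the vertices of the recorded tuples, find by exhaustive search at most $2k$ that dominate $P$.
\end{enumerate}

Suppose $k=\gamma(P)$. By the maximality of $Q$, each vertex of an optimal solution can be replaced by a member of $Q$ while losing weight at most $\beta w(P)/k$. So step (2) does not fail. After $T$ rounds, the total weight is at most $s(1+\beta)^T$. A vertex missed $j$ times has weight $2^j$, and so
\[
j\le\log_2s+2\beta T\le\theta T .
\]
Lemma~\ref{l:main}, applied to the uniform distribution on the recorded tuples, shows that step (4) succeeds.

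We now bound the running time. The weights are integers of $O(\log s)$ bits. Lemma~\ref{l:packing} gives $|Q|=O(1)$, so step (2) takes $O(s)$ time. Step (4) takes $O(s\log^{2k}(s+1))$ time. In step (1), each time a vertex $a$ enters $Q$ we need the values
\[
w(P_a\triangle P_{a'})=w(P_a)+\sum_{p\in P_{a'}}w'(p)\qquad\text{for all } a'\in A,
\]
where $w'=-w$ on $P_a$ and $w'=w$ elsewhere.

To obtain them quickly, split $P$ once into $O(s^{2/3})$ blocks of at most $g=\lceil s^{1/3}\rceil$ vertices. For each block, use radix sort to group the vertices $a'\in A$ by the intersection of $P_{a'}$ with the block. This takes $O(s^2)$ time in total, and by Lemma~\ref{l:cells} each block has $O(g^2)$ groups. The contribution of one block to all the sums can then be computed in $O(g^3+s)=O(s)$ time. Hence step (1) takes $O(s^{5/3})$ time per round, and the whole procedure takes $O(s^2)$ time. Coordinates appear only in the analysis. We have proved the following.

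\begin{thm}\label{t:graph}
For every fixed $\eps>0$, a deterministic algorithm computes a dominating set of size at most $(2+\eps)\gamma$ in $O(n+m)$ time from the adjacency lists of a unit disk graph.
\end{thm}

\subsection{Geometric algorithm}\label{s:geo}

We now have only linear time per piece, so we cannot afford logarithmically many passes over the points. We use a recursion instead. Put $\tau=\theta/2$. The procedure $\textsc{Solve}(P,A,\eta)$ takes non-empty point sets $P,A$ and an accuracy $0<\eta\le\eta_0$, where the constant $\eta_0\le\tau/2$ is fixed below. It returns a multiset of size $O(\eta^{-3})$, of one of two kinds:
\begin{enumerate}[(I)]
\item tuples from $A^k$, such that each point of $P$ is missed by a fraction at most $\tau+\eta$ of them;
\item points of $P$, such that each tuple of $A^k$ misses a fraction at least $\tau-\eta$ of them.
\end{enumerate}

This suffices. We call $\textsc{Solve}(P,A,\eta_0)$ on the piece and fail on an answer of kind (II), which cannot occur when $k=\gamma(P)$. Given an answer of kind (I), Lemma~\ref{l:main} shows that at most $2k$ of its $O(1)$ centers cover $P$. Exhaustive search finds them in linear time.

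Let $s=|P|+|A|$ and $T=\lceil3k/\eta\rceil$. The procedure is as follows.

\begin{enumerate}[(1)]
\item If $s\le\eta^{-29}$, use linear programming to solve the zero-sum game in which one player picks a tuple of $A^k$, the other picks a point of $P$, and the first pays $1$ for a miss. If the value is at most $\tau$, return an $\eta$-sample of an optimal strategy of the first player. Otherwise, return an $\eta$-sample of an optimal strategy of the second.
\item Let $P'$ and $A'$ be the supports of $\eta^9$-samples of the uniform distributions on $P$ and on $A$.
\item Call $\textsc{Solve}(P',A',\eta/3)$.
\begin{enumerate}[(a)]
\item If the answer is of kind (I), add to $P'$ every point of $P$ that is missed by a fraction more than $\tau+\eta/3$ of the returned tuples.
\item If it is of kind (II), add to $A'$ every $a\in A$ for which no current member of $A'$ covers exactly the same returned points as $a$.
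\end{enumerate}
\item Repeat step (3) until $T$ answers of the same kind are obtained. Return an $(\eta/3)$-sample of the average of their $T$ uniform distributions.
\end{enumerate}

Step (1) is correct by the minimax theorem. Suppose step (4) combines answers of kind (I). A point of $P$ is added to $P'$ at most once, and in each of the other answers it is missed by a fraction at most $\tau+\eta/3$. So the average misses it with probability at most $\tau+\eta/3+1/T\le\tau+2\eta/3$.

Suppose instead that step (4) combines answers of kind (II), and fix a tuple of $A^k$. In at most $k$ rounds is one of its members added to $A'$. In each of the other rounds of kind (II), it covers the same returned points as some tuple from the set $A'$ used in the call, and so it misses a fraction at least $\tau-\eta/3$ of them. On average it misses at least $\tau-\eta/3-k/T\ge\tau-2\eta/3$. In both cases the final sampling adds an error of at most $\eta/3$, so the procedure is correct.

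For the running time, we first show that $P'$ and $A'$ stay small. An answer in step (3) involves $O(\eta^{-3})$ points of the plane. The disks centered at them give $O(\eta^{-6})$ cells, by Lemma~\ref{l:cells}. The condition tested in step (3a) depends only on the cell containing the point, and no member of $P'$ satisfies it. Hence the added points lie in cells that avoid the sample of step (2). Each such cell holds at most $\eta^9s$ points of $P$. The same argument applies to $A'$ in step (3b). So each round adds $O(\eta^3s)$ points. Since there are fewer than $2T$ rounds and $s>\eta^{-29}$, we always have
\[
|P'|+|A'|=O(\eta^{-27}+T\eta^3s)=O(\eta^2s).
\]

Consequently, there are constants $c_1,c_2\ge1$, depending only on $k$, with the following properties. The procedure makes at most $c_1/\eta$ recursive calls, each on at most $c_1\eta^2s$ points. Apart from these calls it takes at most $s\eta^{-c_2}$ time. The last bound follows from Lemma~\ref{l:sample} and from the fact that the linear program in step (1) has $0/1$ data and size $\eta^{-O(k)}$.

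Choose $\eta_0$ so that $2c_1^2\,3^{c_2}\eta_0\le1$. Then the recursive calls have smaller inputs. By induction on $s$, the total time is at most $2s\eta^{-c_2}$, because
\[
s\eta^{-c_2}+\frac{c_1}{\eta}\cdot 2c_1\eta^2s\,(\eta/3)^{-c_2}
= s\eta^{-c_2}\bigl(1+2c_1^2\,3^{c_2}\eta\bigr)\le2s\eta^{-c_2}.
\]
For $\eta=\eta_0$ this is $O(s)$. With Lemma~\ref{l:pieces}, we obtain the following.

\begin{thm}\label{t:geo}
For every fixed $\eps>0$, a deterministic Real RAM algorithm computes a dominating set of size at most $(2+\eps)\gamma$ in $O(n)$ time from the $n$ bucketed points of a unit disk graph. Including bucketing, it takes $O(n)$ time with the floor function and constant-time hashing, and $O(n\log n)$ time without them.
\end{thm}

If the input has bounded diameter, then $(V,V)$ is itself a piece with bounded optimum, and no bucketing is needed. In that case we obtain the factor $2$ exactly, in $O(n)$ time.

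\section{Optimality of the factor 2}\label{s:lower}

After bucketing, our geometric algorithm accesses the coordinates only through arithmetic operations and comparisons. For each $n$, an algorithm of this kind unfolds into an algebraic computation tree. We use the following theorem of Ben-Or~\cite{benor}: a tree that decides membership in a set $W\subseteq\R^n$ with $K$ connected components has depth at least $c\log K-O(n)$, for an absolute constant $c>0$. The proof below is a fixed-radius counterpart of the lower bound of Lee and Wu~\cite{leewu} for the discrete $1$-center problem.

\begin{thm}\label{t:lower}
In the algebraic computation tree model, computing a dominating set of size less than $2\gamma$ from the $n$ points of a unit disk graph requires $\Omega(n\log n)$ time. This holds even if the points lie in $[-1,1]^2$ and are given bucketed.
\end{thm}
\begin{pf}
We construct instances with $2n$ points. Put $\alpha=1/(3n)$, and consider the circle of radius $1/(2\cos(\alpha/2))$ centered at the origin. Two of its points are non-adjacent exactly when their angular distance exceeds $\pi-\alpha$.

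Place $n$ fixed points on the circle, at angles $\pi+i/n$ for $i=1,\dots,n$. Given $z\in[0,1]^n$, place $n$ variable points at angles $\varphi_j=2\arctan z_j\in[0,\pi/2]$. Their coordinates are rational functions of the $z_j$. Only a constant number of grid cells are involved, so the instance can be built and bucketed with $O(n)$ operations.

The fixed points form a clique, and so do the variable points. The $i$-th fixed point and the $j$-th variable point are non-adjacent exactly when $\varphi_j$ lies in the interval $J_i=(i/n-\alpha,\,i/n+\alpha)$. These $n$ intervals are disjoint and contained in $[0,\pi/2]$. Now $\gamma\ge2$ if and only if every vertex has a non-neighbor, which happens if and only if each $J_i$ contains exactly one $\varphi_j$. Hence the set $W$ of all $z\in[0,1]^n$ with $\gamma\ge2$ has $n!$ connected components.

An algorithm as in the statement returns a single vertex if and only if $\gamma=1$. It therefore decides membership in $W$ with $O(n)$ additional operations, and Ben-Or's theorem gives the bound $\Omega(n\log n)$.\qed
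\end{pf}

The factor $2$ is also the right one in a purely combinatorial sense. For statements of the following kind about half-planes, with $k=1$, see~\cite{keszegh}.

\begin{thm}\label{t:helly}
For every $k\ge1$ there is an $h$ such that the following holds for all finite point sets $P$ and $A$. If any $h$ or fewer points of $P$ can be covered by at most $k$ centers from $A$, then $P$ can be covered by at most $2k$ centers from $A$. No choice of $h$ allows $2k$ to be replaced by $2k-1$, even when $P=A$.
\end{thm}
\begin{pf}
Let $\theta=\theta(k)$, and suppose $P$ cannot be covered by $2k$ centers from $A$. By Lemma~\ref{l:main} and the minimax theorem, some distribution on $P$ is such that every tuple of $A^k$ misses mass more than $\theta$. Every tuple then misses a point of a $\theta$-sample of this distribution. The sample has $O(\theta^{-3})$ points, which proves the first claim.

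For the second claim, take a regular polygon with an even number of vertices, greater than $h$. Scale it so that only opposite vertices are more than $1$ apart. Any $h$ vertices are covered by a single vertex, while covering all of them takes two. Let $P=A$ consist of $k$ copies of this vertex set, placed far apart.\qed
\end{pf}

\section{Conclusion and open problems}\label{s:conclusion}

Minimum dominating sets in unit disk graphs can be approximated within $2+\eps$ in linear time, with or without coordinates. For bucketed geometric input in the algebraic model, every factor above $2$ is attainable in $O(n)$ time and no factor below $2$ is. The factor $2$ itself is attainable for inputs of bounded diameter, and we do not know whether it is in general.

Theorem~\ref{t:lower} does not apply to algorithms that take $O(n\log n)$ or $O(n+m)$ time, and the best factors for those running times remain open. By Theorem~\ref{t:helly}, going below $2$ would require a lower bound on $\gamma$ stronger than what a bounded number of vertices per piece can certify.

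Our constants are very large, mainly because of the repeated use of Ramsey's theorem in Lemma~\ref{l:main}. It would be interesting to know whether $1/\theta(k)$ can be taken polynomial in $k$. Finally, our rounding does not preserve independence, so it gives no improvement over~\cite{sub5} for the minimum independent dominating set problem.

\end{document}
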